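# The stability threshold of Lagrange–Galerkin schemes with numerical quadrature for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much viscosity the conventional Lagrange–Galerkin scheme needs when its composite function term is evaluated by a fixed quadrature rule. For the periodic Navier–Stokes equations, the $\mathrm P_k/\mathrm P_{k-1}$-element and $\Delta t\ge h$, the threshold is $\nu\Delta t\asymp h^2$. Above it, the scheme converges on all quasi-uniform meshes in two and three dimensions, with constants independent of $\nu$. Below it, the scheme diverges on a uniform two-dimensional mesh for every rule with interior nodes, however accurate. Raising the viscosity in the scheme to the threshold gives an error $O(\Delta t)$ uniformly in the Reynolds number, the Euler equations included.

## 1 Introduction

The aim of this paper is to find out when the Lagrange–Galerkin scheme for the Navier–Stokes equations can be trusted in the form in which it is usually run, that is, with numerical quadrature. The method allows large time increments and leads to symmetric matrices. Its right-hand side, however, contains a composite function which is not smooth on the elements, and quadrature applied to this term can destroy the computation.

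The convergence theory is due to Pironneau [17] and Süli [20], and was extended in [1, 16] among others. It assumes exact integration. Morton, Priestley and Süli [15] showed by Fourier analysis that standard rules cause instability for linear advection with constant coefficients; see also [21, 10]. The recent estimates of Bermejo, Carpio and Saavedra [2] still assume exact integration, and the effect of quadrature is examined there by experiment.

Much work has therefore gone into modifying the method. The map to the foot of the characteristic was simplified in [19, 3], and Pironneau and Tabata [18] used a lumped $\mathrm P_1$-scheme. Tabata and Uchiumi [22] made the integrals exactly computable through a locally linearized velocity. They proved error estimates whose constants grow exponentially in $1/\nu$, and they observed numerically that the conventional scheme works at moderate viscosity and fails at small viscosity. Uchiumi [24] obtained viscosity-independent estimates for an exactly computable scheme for the Oseen problem. For the related high-order semi-Lagrangian schemes there are one-dimensional stability results [23], and numerical studies on triangular meshes [8]. As far as we know, the border between success and failure of the conventional scheme has not been located for the Navier–Stokes equations.

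Here we locate it for periodic flows and $\Delta t\ge h$, the range for which the method is designed. Theorem 1 gives convergence, uniformly in $\nu$, when $\nu\ge C\min(h,h^2/\Delta t)$. Theorem 2 gives divergence of the nonlinear scheme when $\nu\le c\min(\Delta t,h^2/\Delta t)$. For $\Delta t\ge h$ the two bounds agree up to a constant.

The quadrature error is not in divergence form, and the usual energy estimate does not absorb it at the threshold. We treat it instead as a small second-order perturbation of the viscous term, using maximal regularity along the characteristics. The divergence comes from a space of discrete shear flows on which the determinant of the inviscid scheme can be computed exactly for every $k$.

Section 2 fixes the notation and Section 3 describes the scheme. The results are stated in Section 4 and proved in Section 5. Section 6 works out the $\mathrm P_2/\mathrm P_1$-element in closed form, and Section 7 concludes.

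## 2 Preliminaries

Let $\Omega=\mathbb R^d/\mathbb Z^d$, $d=2,3$, and $T>0$. Functions and meshes are identified with their periodic extensions. The norm and semi-norm of $W^{s,q}(\Omega)$ are $\|\cdot\|_{s,q}$ and $|\cdot|_{s,q}$, and the index $q=2$ is omitted. The $L^2$-inner product is $(\cdot,\cdot)$, and $\mathbb P$ is the Leray projection. All pressures have zero mean.

For $0\le\nu_0\le1$ we consider
$$
\partial_tu+(u\cdot\nabla)u-\nu_0\Delta u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(0)=u^0. \tag{1}
$$

Let $t^n=n\Delta t$, $N_T=\lfloor T/\Delta t\rfloor$, $\psi^n=\psi(t^n)$ and $\overline D\psi^n=(\psi^n-\psi^{n-1})/\Delta t$. We write
$$
\|\psi\|_{\ell^\infty(X)}=\max_{0\le n\le N_T}\|\psi^n\|_X,\qquad 
\|\psi\|_{\ell^2(X)}^2=\Delta t\sum_{n=1}^{N_T}\|\psi^n\|_X^2,\qquad X_1(w)(x)=x-\Delta t\,w(x).
$$

Let $\mathcal T_h$ be a periodic triangulation of size $h$, and let $k\ge2$. The Hood–Taylor pair $V_h\times Q_h$ consists of continuous piecewise $\mathrm P_k$ velocities and continuous piecewise $\mathrm P_{k-1}$ pressures. We put
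$$
Z_h=\{v_h\in V_h;\ (v_h,\nabla\chi_h)=0\ \ \forall\chi_h\in Q_h\}.
$$
The $L^2$-projection onto $Z_h$ is $P_h$. The operator $A_h$ on $Z_h$ is given by $(A_hw_h,v_h)=(\nabla w_h,\nabla v_h)$. For divergence-free $z$, the Stokes projection $S_h(z,\pi)\in Z_h$ has the same mean as $z$ and satisfies
$$
(\nabla S_h(z,\pi),\nabla v_h)=(\nabla z,\nabla v_h)+(\nabla\pi,v_h),\qquad\forall v_h\in Z_h .
$$
We denote by $\Pi_h$ the Lagrange interpolation, of degree $k$ for velocities and $k-1$ for pressures, and by $J_h$ the piecewise linear Clément interpolation. Standard local approximation and inverse inequalities [5] are used without further mention.

## 3 The Lagrange–Galerkin scheme with numerical quadrature

We fix a quadrature rule on the reference simplex which is exact for polynomials of degree $2k$. Its affine image on an element $K$ is
$$
I_h[g;K]=\operatorname{meas}(K)\sum_{i=1}^{N_q}w_i\,g(a_i),\qquad a_i\in K .
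$$
The weights may have either sign.

**Scheme LG′.** Set $u_h^0=S_h(u^0,0)$. For $n=1,\dots,N_T$, determine $(u_h^n,p_h^n)\in Z_h\times Q_h$ from
$$
\frac1{\Delta t}\Big\{(u_h^n,v_h)-\sum_{K}I_h\big[(u_h^{n-1}\circ X_1(u_h^{n-1}))\cdot v_h;K\big]\Big\}
+\nu(\nabla u_h^n,\nabla v_h)+(\nabla p_h^n,v_h)=(f^n,v_h)
$$
for all $v_h\in V_h$.

For $\nu=\nu_0$ this is the periodic version of the scheme of the same name in [22]. We allow $\nu\ne\nu_0$ in order to include artificial viscosity.

Define $\Lambda_hg|_K\in \mathrm P_k(K)^d$ by $\int_K\Lambda_hg\cdot\phi\,dx=I_h[g\cdot\phi;K]$ for all $\phi\in\mathrm P_k(K)^d$. Then
$$
\Lambda_h\phi=\phi\quad\text{for }\phi\in \mathrm P_k(K)^d,\qquad \|\Lambda_hg\|_{L^\infty(K)}\le c\|g\|_{L^\infty(K)}, \tag{2}
$$
and the velocity of Scheme LG′ satisfies
$$
\overline Du_h^n+\nu A_hu_h^n=P_h\Big\{f^n+\frac{\Lambda_h(u_h^{n-1}\circ X_1(u_h^{n-1}))-u_h^{n-1}}{\Delta t}\Big\}. \tag{3}
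$$

## 4 Main results

**Hypothesis 1.** With $s=k+5$, the solution of (1) satisfies
$$
\|u\|_{W^{2,\infty}(0,T;H^s)}+\|f\|_{W^{1,\infty}(0,T;H^s)}\le M .
$$

*Remark 1.* For smooth data this holds with $M$ and $T$ independent of $\nu_0\in[0,1]$, and for every $T$ if $d=2$; see [14].

**Hypothesis 2.** The family $\{\mathcal T_h\}$ is shape-regular and quasi-uniform.

The stability parameter is
$$
\theta=\min\Big\{\frac{h^2}{\nu\Delta t},\ \frac{Vh}{\nu}\Big\},\qquad V=1+\|u\|_{L^\infty(\Omega\times(0,T))}.
$$
We fix an arbitrary $\sigma\in(0,1]$. Positive constants $c$ depend only on $d$, $k$, $\sigma$, the mesh constants and the quadrature rule. Constants $C$ may also depend on $M$ and $T$. Neither depends on $h$, $\Delta t$, $\nu$ or $\nu_0$.

**Theorem 1.** *Suppose Hypotheses 1 and 2. There are a constant $\theta_0\in(0,1]$, independent of $M$ and $T$, and a constant $h_0>0$, both independent of $\nu$ and $\nu_0$, with the following property. If*
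$$
\theta\le\theta_0,\qquad \Delta t\le h^\sigma,\qquad h+|\nu-\nu_0|\le h_0,
$$
*then the solution of Scheme LG′ satisfies, with $\tau=\Delta t+|\nu-\nu_0|$,*
$$
\|u_h-u\|_{\ell^\infty(L^2)}+\|p_h-p\|_{\ell^2(L^2)}\le C(\tau+\theta h^{k-1}), \tag{4}
$$
$$
\|u_h-u\|_{\ell^\infty(H^1)}\le C\Big(\tau+\frac{h^k}{\nu}+\frac{\theta h^{k-1}}{\sqrt\nu}\Big)\le C\big(\tau+h^{k-2}\sqrt{h+\Delta t}\,\big). \tag{5}
$$

*Remark 2.* For fixed $\nu=\nu_0>0$ we have $\theta=O(h)$, so all three errors are $O(\Delta t+h^k)$. For $k=2$ this is the order obtained in [22] with exact integration.

*Remark 3.* The proof uses the quadrature only through (2). Theorem 1 therefore also covers exact integration, and the semi-Lagrangian scheme $\Lambda_h=\Pi_h$ on unstructured meshes.

**Corollary 1.** *Suppose Hypotheses 1 and 2 and $h\le\Delta t\le h^\sigma$. Choose $\nu=\max\{\nu_0,\ h^2/(\theta_0\Delta t)\}$. Then, for small $h$ and uniformly in $\nu_0\in[0,1]$,*
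$$
\|u_h-u\|_{\ell^\infty(L^2)}+\|p_h-p\|_{\ell^2(L^2)}\le C\Delta t .
$$

This follows from (4), because $\theta\le\theta_0$, $|\nu-\nu_0|\le h/\theta_0$ and $h^{k-1}\le h\le\Delta t$.

The converse result holds in the following setting.

**Hypothesis 3.** $d=2$, and $\mathcal T_h$ is obtained from squares of side $h$, with $1/h$ an even integer, by cutting along parallel diagonals. Translated elements carry translated rules, and all nodes $a_i$ are interior points of $K$.

**Theorem 2.** *Suppose Hypothesis 3, $f=0$ and $\nu=\nu_0$. There is $c_0>0$ with the following property. Let $h$ be sufficiently small and*
$$
h^{2-\sigma}\le\Delta t\le h^\sigma,\qquad 0\le\nu\le c_0\min\{\Delta t,\ h^2/\Delta t\}.
$$
*Then there are $U\in(0,1]$ and a smooth solution $u$ of (1), depending on $h$, $\Delta t$ and $\nu$, such that*
$$
\|u-(U,0)\|_{C^j(\Omega\times[0,T])}\le c(j)\,h^j\quad\text{for every }j, \tag{6}
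$$
*while the solution of Scheme LG′ satisfies*
$$
\|u_h-u\|_{\ell^\infty(L^2)}\ge c\min\Big\{\frac{\Delta t}h,\frac h{\Delta t}\Big\},\qquad
\|u_h-u\|_{\ell^\infty(H^1)}\ge c\min\Big\{\frac{\Delta t}{h^2},\frac1{\Delta t}\Big\}\ge c\,h^{-\sigma}. \tag{7}
$$
*If $\nu=0$, then $\|u_h\|_{\ell^\infty(L^2)}\ge\exp(cTh^{-\sigma})$.*

*Remark 4.* The solutions in Theorem 2 satisfy Hypothesis 1 with a fixed $M$. Let $h\le\Delta t\le h^\sigma$, and consider the largest $\ell^\infty(H^1)$-error over all solutions with this bound. As $h\to0$, it tends to zero if $\nu\Delta t\ge h^2/\theta_0$, and to infinity if $\nu\Delta t\le c_0h^2$. If $\Delta t\asymp h$, even convergence in $L^2$ fails in the second case.

## 5 Proofs of the main theorems

Theorem 1 is proved in Subsections 5.1–5.4 and Theorem 2 in Subsection 5.5.

In Subsections 5.1–5.4 we assume $\theta\le1$ and $\Delta t\le h^\sigma$, and we decrease $h_0$ whenever necessary. In particular $\nu\le2$. We set
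$$
q=\frac{4d}{\sigma},\qquad \|\cdot\|=\|\cdot\|_{0,q},\qquad \|\psi\|_{(N)}=\Big(\Delta t\sum_{n=1}^N\|\psi^n\|^q\Big)^{1/q}.
$$
The last notation is also used for sequences of numbers. With $\varepsilon=h^2/\nu$, $\mu=\min\{1,V\Delta t/h\}$ and $F=\theta h^{k-1}$, we have
$$
\theta=\mu\varepsilon/\Delta t,\qquad h^2/2\le\varepsilon\le\theta h^\sigma,\qquad \varepsilon h^{k-1}\le F. \tag{8}
$$
Function spaces are complexified where resolvents occur.

### 5.1 Some lemmas

**Lemma 1** (discrete maximal regularity [26, 4, 12]). *Let $B$ be a closed, densely defined operator in a closed subspace of $L^q(\Omega)^d$. Suppose that $\lambda+B$ is invertible for $\operatorname{Re}\lambda>0$, and that*
$$
\Big\|\Big(\sum_j|\lambda_j(\lambda_j+B)^{-1}g_j|^2\Big)^{1/2}\Big\|\le c_B\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\| \tag{9}
$$
*for all finite families $g_j$ and $\operatorname{Re}\lambda_j>0$. Then the solution of $\overline Dy^n+By^n=g^n$, $y^0=0$, satisfies $\|By\|_{(N)}\le c'\|g\|_{(N)}$. Moreover $\|(I+\Delta tB)^{-n}\|\le c'$. The constant $c'$ depends only on $c_B$, $q$ and $d$.*

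The last bound is the usual one for generators of bounded analytic semigroups. Condition (9) is unchanged when $B$ is multiplied by $\nu>0$, and it is classical for $B=-\Delta$.

For a periodic weight $\omega$ we write $\|g\|_\omega^2=\int_\Omega|g|^2\omega\,dx$. Recall that $\omega$ and $1/\omega$ have the same Muckenhoupt $A_2$-constant.

**Lemma 2.** *Let the $A_2$-constant of $\omega$ be at most $a$, and let $\operatorname{Re}\lambda\ge0$. If $\lambda z-\Delta z+\nabla\pi=g$ and $\nabla\cdot z=0$, then*
$$
|\lambda|\|z\|_\omega+|\lambda|^{1/2}\|\nabla z\|_\omega+\|\nabla^2z\|_\omega+\|\nabla\pi\|_\omega\le c(a)\|g\|_\omega .
$$
*Also $\|\nabla^2\psi\|_\omega\le c(a)\|\Delta\psi\|_\omega$, and the mean $\bar g$ satisfies $\|\bar g\|_\omega\le c(a)\|g\|_\omega$.*

*Proof.* The maximal operator and the second-order Riesz transforms, hence also $\mathbb P$, are bounded in $\|\cdot\|_\omega$ by the theorems of Muckenhoupt and Coifman–Fefferman [6, Chapter 7]. The kernels of $\lambda(\lambda-\Delta)^{-1}$ and $|\lambda|^{1/2}\nabla(\lambda-\Delta)^{-1}$ have radially decreasing majorants with uniformly bounded integrals. These two operators are therefore dominated by the maximal operator. Now use $z=(\lambda-\Delta)^{-1}\mathbb Pg$ for $\lambda\neq0$, and $\Delta z=\lambda z-\mathbb Pg$. The bound for $\bar g$ is Schwarz' inequality. ∎

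Following the error splitting of Li and Sun [13], we introduce the time-discrete solution. It is defined by $\tilde u^0=u^0$, $X^n=X_1(\tilde u^{n-1})$ and
$$
\frac{\tilde u^n-\tilde u^{n-1}\circ X^n}{\Delta t}-\nu\Delta\tilde u^n+\nabla\tilde p^n=f^n,\qquad\nabla\cdot\tilde u^n=0. \tag{10}
$$
We put $\tilde p^0=\tilde p^1$ and $\tilde G^n=(\tilde u^{n-1}\circ X^n-\tilde u^{n-1})/\Delta t$.

**Lemma 3.** *For $1\le n\le N_T$,*
$$
\|\tilde u^n\|_{k+3,\infty}+\|\overline D\tilde u^n\|_{k+1,q}+\|\tilde p^n\|_{k,q}+\|\overline D\tilde p^n\|_{k,q}\le C,
$$
$$
\|\tilde u^n-u^n\|_2+\|\tilde p^n-p^n\|_0\le C\tau .
$$

*Proof.* Let $\|v\|_{s-1}\le M+1$ and $|\beta|\le s$. By the chain rule, $\partial^\beta(v\circ X_1(v))-(\partial^\beta v)\circ X_1(v)$ is a sum of products. Each product contains a positive power of $\Delta t$ and derivatives of $v$ of orders $m_i\ge1$ with $\sum(m_i-1)\le s-1$. All of these orders except at most one satisfy $m_i\le(s+1)/2\le s-3$, and the corresponding factors are bounded because $H^{s-1}\subset C^{s-3}$. The Jacobian of $X_1(v)$ is $1+O(\Delta t)$. Hence
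$$
\|v\circ X_1(v)\|_s\le(1+C\Delta t)\|v\|_s .
$$

Assume that $\|\tilde u^j\|_{s-1}\le M+1$ for $j<n$. Since $(I-\nu\Delta t\Delta)^{-1}\mathbb P$ is a contraction in every $H^m$, we obtain $\|\tilde u^n\|_s\le C$. By Taylor's formula, $(u,p)$ satisfies (10), with $X_1(u^{n-1})$ in place of $X^n$, up to a residual of $H^2$-norm at most $C\tau$. For $E=\tilde u-u$ we have
$$
\tilde u\circ X_1(\tilde u)-u\circ X_1(u)=E\circ X_1(\tilde u)-\Delta t\int_0^1\big((\nabla u)\circ X_1(u+tE)\big)E\,dt .
$$
Thus $\|E^j\|_2\le(1+C\Delta t)\|E^{j-1}\|_2+C\Delta t\,\tau$ for $j\le n$, and so $\|E^n\|_2\le C\tau$. Interpolation between $H^2$ and $H^s$ gives $\|E^n\|_{s-1}\le1$ for small $\tau$, which closes the induction.

Since $H^s\subset C^{k+3}$, the function
$$
\tilde G^n=-\int_0^1\big((\nabla\tilde u^{n-1})\circ X_1(t\tilde u^{n-1})\big)\tilde u^{n-1}\,dt
$$
is bounded in $C^{k+2}$. Hence $\overline D\tilde u^n=\nu\Delta\tilde u^n+\mathbb P(f^n+\tilde G^n)$ is bounded in $W^{k+1,q}\subset C^k$. The integral formula then bounds $\overline D\tilde G^n$ in $C^{k-1}$ for $n\ge2$. It also gives $\|\tilde G^n+(u^n\cdot\nabla)u^n\|_0\le C\tau$. The pressure estimates follow from $\nabla\tilde p^n=(I-\mathbb P)(f^n+\tilde G^n)$. ∎

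We may now assume that $|\tilde u^n|\le V$, and that $X^n$ and its inverse have Lipschitz constants at most $2$. In the next lemma it is essential that the constant $c$ does not depend on the flow.

**Lemma 4.** *Let $z^0=0$ and $(z^n-z^{n-1}\circ X^n)/\Delta t-\nu\Delta z^n=g^n$. Then, for $N\le N_T$,*
$$
\|z^N\|+\sqrt\nu\,|z^N|_1\le C\|g\|_{(N)},\qquad \nu\|\nabla^2z\|_{(N)}\le c\|g\|_{(N)}+C\|z\|_{(N)} .
$$

*Proof.* The operator $(I-\nu\Delta t\Delta)^{-1}$ is a contraction in $L^q$, so $\|z^n\|\le(1+C\Delta t)\|z^{n-1}\|+\Delta t\|g^n\|$. Testing with $-\nu\Delta z^n$ gives
$$
\nu|z^n|_1^2\le(1+C\Delta t)\nu|z^{n-1}|_1^2+\Delta t\|g^n\|_0^2 .
$$
These two inequalities prove the first estimate.

Let $T_0$ be a multiple of $\Delta t$, and let $\phi_j(t)$, $j\ge0$, be the hat functions of the grid $T_0\mathbb Z$. Then $z_j^n=\phi_j^nz^n$ solves the same equation with right-hand side
$$
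g_j^n=\phi_j^ng^n+(\overline D\phi_j^n)\,z^{n-1}\circ X^n,
$$
and it vanishes at $t^m=\max\{0,(j-1)T_0\}$. For $t^m\le t^n\le\min\{t^N,(j+1)T_0\}$, put $\Psi^n=X^{m+1}\circ\dots\circ X^n$ and write $z_j^n=y^n\circ\Psi^n$. We have $|\nabla\Psi^n-I|+|\nabla^2\Psi^n|\le CT_0$, and therefore
$$
\overline Dy^n-\nu\Delta y^n=g_j^n\circ(\Psi^n)^{-1}+\rho^n,\qquad|\rho^n|\le CT_0\,\nu\,(|\nabla^2y^n|+|\nabla y^n|).
$$
On the torus $\|\nabla y\|+\|\nabla^2y\|\le c\|\Delta y\|$. Take $T_0$ of a small fixed size, depending on $M$ and $T$. Lemma 1 for $-\nu\Delta$ then absorbs $\rho$ and gives $\nu\|\nabla^2z_j\|_{(N)}\le c\|g_j\|_{(N)}$. The time intervals have bounded overlap, so summing the $q$-th powers over $j$ proves the second estimate. ∎

### 5.2 Estimates for the discrete Stokes operator

We need (9) for $A_h$ and large $q$. Maximal regularity of finite element operators was studied in [9] and, for the Stokes operator, in [11]. We give a direct proof for the torus. It uses weighted norms in the manner of [7], Verfürth's test function [25], and the iteration of Rubio de Francia.

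Given $a,\varrho\ge1$, we call $\omega$ *admissible* if its $A_2$-constant is at most $a$ and $|\nabla\omega|\le\omega/(\varrho h)$. The weight $\omega=1$ is admissible. In Lemmas 5 and 6 the constants $c$ may depend on $a$, but not on $\varrho$.

An admissible weight varies by a bounded factor on each patch of elements. Local approximation and inverse inequalities therefore hold in $\|\cdot\|_\omega$ and $\|\cdot\|_{1/\omega}$. Subtracting a constant from $\omega$ on each element, we also find, for any discrete velocity or pressure $v_h$,
$$
\|\omega v_h-\Pi_h(\omega v_h)\|_{1/\omega}+h\|\nabla(\omega v_h-\Pi_h(\omega v_h))\|_{1/\omega}\le c\varrho^{-1}\|v_h\|_\omega. \tag{11}
$$

**Lemma 5.** *Let $\omega$ be admissible, and let $\Sigma=\pi-\pi_h$, where $\pi\in H^1$ has zero mean and $\pi_h\in Q_h$. Suppose that*
$$
(H,v_h)+(\nabla E,\nabla v_h)+(\nabla\Sigma,v_h)=0,\qquad(H,\nabla\chi_h)=0
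$$
*for all $(v_h,\chi_h)\in V_h\times Q_h$. Then*
$$
\|\Sigma\|_\omega+h\|\nabla\Sigma\|_\omega\le c\,(h\|H\|_\omega+\|\nabla E\|_\omega+h\|\nabla\pi\|_\omega).
$$

*Proof.* For an edge $\ell$, let $t_\ell$ be a unit tangent, $\beta_\ell$ the product of the hat functions of its end points, and $\omega_\ell$ the value of $\omega$ at its midpoint. Tangential derivatives of $\pi_h$ are continuous across faces, so
$$
v_h=\sum_\ell\omega_\ell\,\beta_\ell\,(t_\ell\cdot\nabla\pi_h)\,t_\ell\in V_h .
$$
By scaling, $(\nabla\pi_h,v_h)\ge c\|\nabla\pi_h\|_\omega^2$ and $\|v_h\|_{1/\omega}+h\|\nabla v_h\|_{1/\omega}\le c\|\nabla\pi_h\|_\omega$. Testing with $v_h$ gives the bound for $h\nabla\Sigma$.

Next let $\Delta\psi=\omega\Sigma-\int_\Omega\omega\Sigma\,dx$ and $\phi=\nabla\psi$. Lemma 2 gives $\|\nabla^2\psi\|_{1/\omega}\le c\|\Sigma\|_\omega$. We have
$$
-\|\Sigma\|_\omega^2=(\nabla\Sigma,\phi-J_h\phi)-(\nabla E,\nabla J_h\phi)+(H,\phi-J_h\phi)-(H,\nabla(\psi-J_h\psi)).
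$$
Hence $\|\Sigma\|_\omega\le c(h\|\nabla\Sigma\|_\omega+\|\nabla E\|_\omega+h\|H\|_\omega)$. ∎

**Lemma 6.** *For each $a$ there is $\varrho$ such that the following holds for all admissible $\omega$. Let $\operatorname{Re}\lambda\ge0$ and $m=|\lambda|+h^{-2}$. Let $z,\pi\in H^1$ with $\nabla\cdot z=0$, and $(z_h,\pi_h)\in Z_h\times Q_h$. Suppose that $E=z-z_h$ and $\Sigma=\pi-\pi_h$ have zero mean and that*
$$
\lambda(E,\phi_h)+(\nabla E,\nabla\phi_h)+(\nabla\Sigma,\phi_h)=0,\qquad\forall\phi_h\in V_h. \tag{12}
$$
*Then $m^{1/2}\|E\|_\omega\le c\,\mathcal D$ for every $(v_h,\chi_h)\in V_h\times Q_h$, where*
$$
\mathcal D=m^{1/2}\|z-v_h\|_\omega+\|\nabla(z-v_h)\|_\omega+m^{-1/2}\|\nabla(\pi-\chi_h)\|_\omega .
$$

*Proof.* Subtracting $\chi_h$ from $\pi$ and $\pi_h$, we may assume $\chi_h=0$. Put
$$
\mathcal B=|\lambda|^{1/2}\|E\|_\omega+\|\nabla E\|_\omega+\mathcal D .
$$
The function $E$ is orthogonal to $\nabla Q_h$, so Lemma 5 with $H=\lambda E$ gives
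$$
\|\Sigma\|_\omega+h\|\nabla\Sigma\|_\omega\le c\,hm^{1/2}\mathcal B. \tag{13}
$$

We first show that
$$
m^{1/2}\|E\|_\omega\le c\,\mathcal B. \tag{14}
$$
This is clear if $|\lambda|\ge h^{-2}$. Otherwise, solve $\bar\lambda\phi-\Delta\phi+\nabla\psi=\omega E-\int_\Omega\omega E\,dx$, $\nabla\cdot\phi=0$, and put $\phi'=\phi-J_h\phi$. By (12) and Lemma 2,
$$
\begin{aligned}
\|E\|_\omega^2&=\lambda(E,\phi')+(\nabla E,\nabla\phi')+(\nabla\Sigma,\phi')-(\nabla\cdot E,\psi-J_h\psi)\\
&\le c\,(h^2|\lambda|\|E\|_\omega+h\|\nabla E\|_\omega+h^2\|\nabla\Sigma\|_\omega)\|E\|_\omega .
\end{aligned}
$$
By (13) and $m\le2h^{-2}$, the bracket is at most $ch\mathcal B$. This proves (14).

It remains to show that $\mathcal B\le c\mathcal D$. Put $\mathcal D'=\mathcal D+\mathcal B/\varrho$ and
$$
\phi_h=\Pi_h(\omega(v_h-z_h)),\qquad\psi_h=\Pi_h(\omega(J_h\pi-\pi_h)).
$$
By (13) and (14), $\|v_h-z_h\|_\omega\le cm^{-1/2}\mathcal B$ and $\|J_h\pi-\pi_h\|_\omega\le chm^{1/2}\mathcal B$. Hence (11) yields
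$$
m^{1/2}\|\omega E-\phi_h\|_{1/\omega}+\|\nabla(\omega E-\phi_h)\|_{1/\omega}+m^{-1/2}\|\nabla(\omega\Sigma-\psi_h)\|_{1/\omega}\le c\,\mathcal D' .
$$
From (12) we conclude that
$$
|\lambda(E,\omega E)+(\nabla E,\nabla(\omega E))+(\nabla\Sigma,\omega E)|\le c\,\mathcal B\mathcal D' .
$$
The part of the second term containing $\nabla\omega$ is bounded by $c\mathcal B^2/\varrho$. The third term equals
$$
(\nabla(\omega\Sigma-\psi_h),E)-(\Sigma\nabla\omega,E),
$$
and is bounded by $c\mathcal B\mathcal D'$ in view of (13) and (14). Since $\operatorname{Re}\lambda\ge0$, it follows that $|\lambda|\|E\|_\omega^2+\|\nabla E\|_\omega^2\le c\mathcal B\mathcal D'$. Thus $\mathcal B\le c\mathcal D+c\mathcal B/\varrho$, and we take $\varrho$ large. ∎

**Lemma 7.** *The operator $A_h$ satisfies (9) with $c_B=c$. Moreover, $\|P_hg\|\le c\|g\|$ for $g\in L^q$, and $\|A_hv_h\|\le ch^{-2}\|v_h\|$ for $v_h\in Z_h$. For divergence-free $z$ we have $|P_hz|_1\le c|z|_1$ and*
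$$
\|z-S_h(z,\pi)\|\le ch^{j+1}(|z|_{j+1,q}+|\pi|_{j,q}),\qquad1\le j\le k. \tag{15}
$$

*Proof.* We first pass from weighted norms to $L^q$. Let $q^*$ be the exponent dual to $q/2$, and let $\kappa_0$ be the norm of the maximal operator $\mathcal M$ on $L^{q^*}(\Omega)$. For $g\ge0$ with $\|g\|_{0,q^*}=1$, put
$$
\omega_0=\sum_{j\ge0}(2\kappa_0)^{-j}\mathcal M^jg .
$$
Let $\omega$ be the convolution of $\omega_0$ with the probability density on $\mathbb R^d$ proportional to $e^{-|x|/(\varrho h)}$. Then
$$
g\le\omega_0,\qquad\|\omega\|_{0,q^*}\le2,\qquad\mathcal M\omega\le2\kappa_0\,\omega,\qquad|\nabla\omega|\le\omega/(\varrho h).
$$
So $\omega$ is admissible, with $a$ depending only on $q$ and $d$. We fix the corresponding $\varrho$ of Lemma 6. The mean of $\omega_0$ over an element $K$ is then at most $c\min_K\omega$.

For any finite vector $\Phi$ of piecewise polynomials of degree $k$, it follows that $\int|\Phi|^2g\,dx\le c\|\Phi\|_\omega^2$, with $c$ independent of the length of $\Phi$. Hölder's inequality gives $\|\Psi\|_\omega^2\le2\|\Psi\|^2$ for any $\Psi$. Taking the supremum over $g$, we obtain
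$$
\|\Phi\|_\omega\le c\|\Psi\|_\omega\ \text{ for all admissible }\omega\quad\Longrightarrow\quad\|\Phi\|\le c\|\Psi\|. \tag{16}
$$

Let $\operatorname{Re}\lambda>0$, let $(z,\pi)$ be as in Lemma 2, and let $z_h=(\lambda+A_h)^{-1}P_hg$. With $v_h=J_hz$ and $\chi_h=0$, Lemma 2 gives $\mathcal D\le cm^{-1/2}\|g\|_\omega$. Lemma 6 therefore gives $|\lambda|\|z_h\|_\omega\le c\|g\|_\omega$. Summing squares and using (16), we obtain (9). Letting $\lambda\to+\infty$, we obtain the bound for $P_h$.

By symmetry $P_h$ is also bounded in the dual of $L^q$. The bound for $A_h$ then follows from $(A_hv_h,g)=(\nabla v_h,\nabla P_hg)$ and the inverse inequality.

For (15), use Lemma 6 with $\lambda=0$ and (16) with $\Phi=v_h-z_h$, taking interpolants of $z$ and $\pi$ for $v_h$ and $\chi_h$. Finally, Lemma 6 with $\lambda=0$, $\omega=1$ and $v_h=J_hz$ gives
$$
\|z-P_hz\|_0\le\|z-S_h(z,0)\|_0\le ch|z|_1 .
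$$
The inverse inequality applied to $P_hz-J_hz$ yields $|P_hz|_1\le c|z|_1$. ∎

### 5.3 Error equations and an estimate of the remainder

Define $\tilde u_h^n\in Z_h$ by the linear problem
$$
\overline D\tilde u_h^n+\nu A_h\tilde u_h^n=P_h(f^n+\tilde G^n),\qquad\tilde u_h^0=u_h^0,
$$
and put $\eta=\tilde u_h-\tilde u$ and $e_h=u_h-\tilde u_h$. By (3), $e_h^0=0$ and
$$
\overline De_h^n+\nu A_he_h^n=P_hG^n,\qquad G^n=\frac{\Lambda_h(u_h^{n-1}\circ X_1(u_h^{n-1}))-u_h^{n-1}}{\Delta t}-\tilde G^n .
$$
We compare $e_h$ with the spatially continuous solution for the same right-hand side:
$$
\overline Dz^n-\nu\Delta z^n+\nabla\pi^n=G^n,\qquad\nabla\cdot z^n=0,\qquad z^0=0. \tag{17}
$$
Since $G^n$ is bounded, $z^n\in W^{2,q}$. We set
$$
\xi_h=e_h-P_hz,\qquad b^n=\nu\|\nabla^2z^n\|+\varepsilon^{-1}\|e_h^n-z^n\|,\qquad Y_N=\nu\|\nabla^2z\|_{(N)}+\|\nabla\pi\|_{(N)} .
$$

**Lemma 8.** *We have $\|\eta^n\|\le C\varepsilon h^{k-1}$, $\|\overline D\eta^n\|\le Ch^{k-1}$ and*
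$$
\|b\|_{(N)}+\|\overline D\xi_h\|_{(N)}\le cY_N,\qquad\|\xi_h^N\|\le c\,\varepsilon^{1/2}Y_N .
$$

*Proof.* Let $s_h^n=S_h(\tilde u^n,\tilde p^n/\nu)$ and $\zeta_h=\tilde u_h-s_h$. Then
$$
\overline D\zeta_h+\nu A_h\zeta_h=P_h\overline D(\tilde u-s_h).
$$
By (15) and Lemma 3, the norms of $\tilde u^n-s_h^n$, of $\overline D(\tilde u-s_h)^n$ and of $\zeta_h^0=-S_h(0,\tilde p^0/\nu)$ are at most $Ch^{k+1}/\nu=C\varepsilon h^{k-1}$. The powers of $(I+\nu\Delta tA_h)^{-1}$ are bounded by Lemmas 1 and 7. Hence $\|\zeta_h^n\|\le C\varepsilon h^{k-1}$. Since $\|\nu A_h\|\le c/\varepsilon$, the equation gives $\|\overline D\zeta_h^n\|\le Ch^{k-1}$. This proves the bounds for $\eta$.

Similarly,
$$
\overline D\xi_h+\nu A_h\xi_h=\nu A_h\rho_h,\qquad\rho_h=P_h(S_h(z,\pi/\nu)-z).
$$
Lemma 7 gives $\|\rho_h\|_{(N)}+\|z-P_hz\|_{(N)}\le c\varepsilon Y_N$. We have $\xi_h=\nu A_hy$, where $\overline Dy+\nu A_hy=\rho_h$ and $y^0=0$. Lemma 1 thus gives $\|\xi_h\|_{(N)}\le c\varepsilon Y_N$, and the bounds for $b$ and $\overline D\xi_h$ follow. Finally, by convexity and Hölder's inequality,
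$$
\|\xi_h^N\|^q\le q\|\xi_h\|_{(N)}^{q-1}\|\overline D\xi_h\|_{(N)}\le c\,\varepsilon^{q-1}Y_N^q .
$$
Since $\varepsilon\le1$ and $q>2$, this completes the proof. ∎

We now write (17) along the characteristics:
$$
\frac{z^n-z^{n-1}\circ X^n}{\Delta t}-\nu\Delta z^n+\nabla\pi^n=R^n,\qquad R^n=G^n-\frac{z^{n-1}\circ X^n-z^{n-1}}{\Delta t}. \tag{18}
$$
The next lemma shows that the quadrature error is at most $c\theta$ times the viscous term.

**Lemma 9.** *Let $\Gamma=\varepsilon^{1/2}h^{-1-d/q}$. With $b$, $z$ and $e_h$ taken at step $n-1$,*
$$
\|R^n\|\le c_1\theta\,b+C(\varepsilon b+\|z\|+F)+C\,\Gamma\,(\|e_h\|+F)(b+\|z\|),
$$
*where $c_1$ is a constant of type $c$.*

*Proof.* All functions are taken at step $n-1$. Write $X=X^n$, $\delta v=v\circ X-v$ and
$$
r=u_h-\tilde u-z=\eta+e_h-z .
$$
Since $\Lambda_hu_h=u_h$,
$$
\Delta t\,R^n=\Lambda_h\delta r+(\Lambda_h-I)\delta z+(\Lambda_h-I)\delta\tilde u+\Lambda_h\big(u_h\circ X_1(u_h)-u_h\circ X\big)\equiv\sum_{i=1}^4R_i .
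$$
For Lipschitz functions $v$ define
$$
[v]^q=\sum_K\operatorname{meas}(K)\big(\|v\|_{L^\infty(K)}+h\|\nabla v\|_{L^\infty(K)}\big)^q .
$$
We have $[v_h]\le c\|v_h\|$ on $V_h$. Since $q>d$, we also have $[v-\Pi_hv]\le ch^j|v|_{j,q}$ for $2\le j\le k+1$. Inserting $\Pi_h\tilde u$ and $\Pi_hz$, and using Lemma 8 and (8), we find
$$
[r]\le c\,\varepsilon b+C\varepsilon h^{k-1},\qquad[u_h-\tilde u]\le C(\|e_h\|+F). \tag{19}
$$

*The term $R_1$.* Each set $X(K)$ meets a bounded number of elements, and each element meets a bounded number of these sets. Hence $\|R_1\|\le c[r]$ by (2). If $V\Delta t<h$, then $|\delta r(x)|$ is at most $V\Delta t$ times the supremum of $|\nabla r|$ within distance $h$ of $x$. In all cases, therefore,
$$
\|R_1\|\le c\mu[r]\le\Delta t\,(c\theta b+CF).
$$

*The terms $R_2$ and $R_3$.* By (2) and the Bramble–Hilbert lemma, $\|(\Lambda_h-I)v\|\le ch^j|v|_{j,q}$ for $1\le j\le k+1$. The chain rule and integration along $X_1(t\tilde u)$, $0\le t\le1$, give
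$$
|\delta z|_{2,q}\le c|z|_{2,q}+C\Delta t|z|_{1,q},\qquad|\delta z|_{1,q}\le cV\Delta t|z|_{2,q}+C\Delta t|z|_{1,q},
$$
and $|\delta\tilde u|_{k+1,q}\le C\Delta t$. For $R_2$ we take $j=2$ if $\mu=1$, and $j=1$ otherwise. Since $h|z|_{1,q}\le c(\|z\|+\varepsilon b)$,
$$
\|R_2\|+\|R_3\|\le\Delta t\,\{c\theta b+C(\varepsilon b+\|z\|+F)\}.
$$

*The term $R_4$.* By (2), $\|R_4\|\le c\Delta t\,|u_h|_{1,\infty}\,[u_h-\tilde u]$. Sobolev's inequality at the length scale $\sqrt\nu=h\varepsilon^{-1/2}\ge h$ gives
$$
|z|_{1,\infty}\le c\,(\sqrt\nu)^{-1-d/q}(\|z\|+\nu\|\nabla^2z\|)\le c\,\Gamma(\|z\|+b).
$$
By (19) and (8), $|r|_{1,\infty}\le ch^{-1-d/q}[r]\le c\Gamma b+C$. Thus $|u_h|_{1,\infty}\le C+c\Gamma(\|z\|+b)$. The second bound in (19) and $\|e_h\|\le\|z\|+\varepsilon b$ complete the proof. ∎

### 5.4 Induction

*Proof of Theorem 1.* The Piola transform $\det(\nabla X^n)(\nabla X^n)^{-1}(z^{n-1}\circ X^n)$ is divergence-free. It differs from $z^{n-1}\circ X^n$ by at most $C\Delta t\|z^{n-1}\|$ in $L^q$. Applying $I-\mathbb P$ to (18), we obtain
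$$
\|\nabla\pi^n\|\le c\|R^n\|+C\|z^{n-1}\| .
$$
Lemma 4 with $g=R-\nabla\pi$, together with Lemma 8, now gives for every $n$
$$
Y_n+\|b\|_{(n)}\le c_2\|R\|_{(n)}+C\|z\|_{(n)}, \tag{20}
$$
$$
\|z^n\|+\sqrt\nu\,|z^n|_1\le C(\|R\|_{(n)}+\|z\|_{(n-1)}), \tag{21}
$$
where $c_2\ge1$ is a constant of type $c$. We define
$$
\theta_0=\min\{1,\ 1/(4c_1c_2)\}.
$$

We prove by induction the property
$$
\mathrm P(n):\qquad\|e_h^n\|\le C_*F,
$$
with a constant $C_*$ fixed below. P(0) is trivial. Suppose that P($n$) holds for all $n<N$.

By (8) and the choice of $q$, we have $\varepsilon\le h^\sigma$ and $\Gamma F\le h^{\sigma/4}$. If $h_0$ is small enough, depending on $C_*$, Lemma 9 therefore gives
$$
\|R^n\|\le\frac{b^{n-1}}{2c_2}+C(\|z^{n-1}\|+F),\qquad n\le N,
$$
with $C$ independent of $C_*$. Since $b^0=0$ and $z^0=0$, (20) implies
$$
\|R\|_{(n)}\le\tfrac12\|R\|_{(n)}+C(\|z\|_{(n-1)}+F).
$$
Inserting this into (21), we find
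$$
\|z^n\|^q\le C\Big(F^q+\Delta t\sum_{j<n}\|z^j\|^q\Big),\qquad n\le N .
$$
Gronwall's inequality, followed by (20) and (21), yields
$$
\|z^N\|+\sqrt\nu\,|z^N|_1+\|R\|_{(N)}+Y_N+\|b\|_{(N)}\le CF. \tag{22}
$$
Hence $\|e_h^N\|\le\|P_hz^N\|+\|\xi_h^N\|\le CF$, with $C$ independent of $C_*$. We take this constant as $C_*$ and then fix $h_0$. This proves P($N$).

*The velocity.* We have $u_h-u=e_h+\eta+(\tilde u-u)$. The velocity estimate in (4) follows from P($n$) and Lemmas 3 and 8. Lemmas 7 and 8 and (22) also give
$$
|e_h^n|_1\le ch^{-1}\|\xi_h^n\|+c|z^n|_1\le CF/\sqrt\nu,\qquad|\eta^n|_1\le ch^{-1}\|\eta^n\|+Ch^k\le Ch^k/\nu .
$$
This proves the first inequality in (5). The second follows from
$$
h^k/\nu+F/\sqrt\nu=h^{k-2}(\varepsilon+\theta\sqrt\varepsilon),\qquad\varepsilon\le\max\{h,\Delta t\}.
$$

*The pressure.* The pairs $(u_h,p_h)$ and $(\tilde u+z,\tilde p+\pi)$ satisfy the same equation when tested with $V_h$. We apply Lemma 5 with $\omega=1$, $H=-\overline Dr^n$ and $E=-\nu r^n$, where $r=u_h-\tilde u-z$, after subtracting a zero-mean interpolant of $\tilde p^n$ from both pressures. This gives
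$$
\|\tilde p^n+\pi^n-p_h^n\|_0\le c\,(h\|\overline Dr^n\|_0+\nu|r^n|_1+h|\pi^n|_1)+Ch^k .
$$
By (19), $\nu|r^n|_1\le C(hb^n+h^k)$. Moreover,
$$
\overline Dr=\overline D\eta+\overline D\xi_h+(P_h-I)\overline Dz,
$$
and $\|\overline Dz\|_{\ell^2(L^2)}\le CF/\sqrt\nu\le CF/h$ by (18) and (22). Lemma 8 and (22) now give $\|p_h-\tilde p\|_{\ell^2(L^2)}\le C(F+h^k)$. Finally, $h^k\le2F$ if $\Delta t\le h$, and $h^k\le\Delta t$ otherwise. With Lemma 3 this proves (4). ∎

### 5.5 Proof of Theorem 2

Fix a small $\alpha_0\in(0,1)$ such that every node stays in its element when it is moved by at most $\alpha_0h$ in the direction $e_1$. Put
$$
\alpha=\min\{\alpha_0,\Delta t/h\},\qquad\kappa=\nu\Delta t/h^2 .
$$
Let $U$ be the largest number in $(0,1]$ with $U\Delta t/h\in\alpha+2\mathbb Z$.

The scheme commutes with translations of the mesh, so it preserves $2h$-periodicity. For solutions with this period we write
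$$
u_h^n(x)=Ue_1+\frac h{\Delta t}\,w^n(y),\qquad y=x/h. \tag{23}
$$
Then $w^n$ lies in the space $W$ of discretely divergence-free fields on the mesh of unit size of $(\mathbb R/2\mathbb Z)^2$. This finite-dimensional space does not depend on $h$. We drop the index $h$ from operators on this mesh, and $\|\cdot\|$ now denotes its $L^2$-norm. The scheme becomes
$$
w^n=(I+\kappa A)^{-1}P\Lambda\big[w^{n-1}(y-\alpha e_1-w^{n-1}(y))\big]=Lw^{n-1}+\mathcal N(w^{n-1}). \tag{24}
$$
Here $Lw=P\Lambda[w(\cdot-\alpha e_1)]$, and equivalence of norms on $W$ gives
$$
\|\mathcal N(w)\|\le c(\kappa+\|w\|)\|w\|. \tag{25}
$$

Since the nodes stay in their elements, (2) shows that
$$
L=P\,e^{-\alpha\partial_1},
$$
where $\partial_1$ acts on the polynomial of each element separately. In particular, $L$ does not depend on the quadrature rule. As $P\partial_1$ is skew-symmetric on $W$,
$$
L^*L=I+O(\alpha^2). \tag{26}
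$$

Let $\iota=(-1)^{k-1}$. Let $W_1\subset W$ be the space of shear flows $(0,\phi(y_1))$, where $\phi$ is continuous, piecewise of degree $k$, and satisfies $\phi(t+1)=\iota\phi(t)$.

**Lemma 10.** *The space $W_1$ is invariant under $L$, and $L|_{W_1}$ has an eigenvalue of modulus at least $1+c_3\alpha^2$. If $\kappa=0$, then $\mathcal N=0$ on $W_1$.*

*Proof.* Let $\mathcal L_j$ be the Legendre polynomials on $(0,1)$, with $\mathcal L_j(1)=1$. Put
$$
\zeta=\sum_{0\le j\le k,\ k-j\text{ even}}(2j+1)\mathcal L_j .
$$
Testing with $\mathcal L_0,\dots,\mathcal L_{k+1}$ shows that
$$
\int_0^1\psi\zeta\,dt=\tfrac12\big(\psi(1)-\iota\psi(0)\big),\qquad\forall\psi\in\mathrm P_{k+1}. \tag{27}
$$
For $\psi=\mathcal L_{k+1}$ both sides vanish, by the choice of $\iota$. Restriction to $(0,1)$ thus identifies $W_1$ with the orthogonal complement $\zeta^\perp$ of $\zeta$ in $\mathrm P_k$.

Extend $\zeta$ by $\zeta(t+1)=\iota\zeta(t)$. We claim that $P(0,\zeta(y_1))=0$. Let $v$ be a continuous, $2$-periodic, piecewise $\mathrm P_k$ function on the mesh. Its mean $\bar v(y_1)$ with respect to $y_2$ is continuous and piecewise of degree $k+1$. The polynomial $\psi(t)=\bar v(t)+\iota\bar v(t+1)$ on $(0,1)$ satisfies $\psi(1)=\iota\psi(0)$. By (27),
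$$
\int_0^2\bar v\zeta\,dt=\int_0^1\psi\zeta\,dt=0,
$$
which proves the claim.

Let $\mathsf T\phi=\phi(\cdot-\alpha)$ be the translation on $\mathrm P_k$, and split $\mathsf T\phi$ into an element of $\zeta^\perp$ and a multiple of $\zeta$. The projection $P$ keeps the first part and annihilates the second. Hence $W_1$ is invariant, and $L|_{W_1}$ is the compression of $\mathsf T$ to $\zeta^\perp$.

Regard $\zeta$ again as a polynomial. We have $\det\mathsf T=1$ and $\zeta(1-t)=-\iota\zeta(t)$. Cramer's rule and (27) give
$$
\det L|_{W_1}=\frac{\int_0^1(\mathsf T^{-1}\zeta)\,\zeta\,dt}{\int_0^1\zeta^2\,dt}
=\frac{\zeta(1+\alpha)+\zeta(1-\alpha)}{2\zeta(1)}\ \ge\ 1+\frac{\zeta''(1)}{2\zeta(1)}\,\alpha^2. \tag{28}
$$
The inequality holds because all derivatives of $\mathcal L_j$ at $1$ are nonnegative. Since $k\ge2$, we have $\zeta''(1)>0$. As $\dim W_1=k$, the eigenvalue bound follows.

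Finally, $w(y-\alpha e_1-w(y))=w(y-\alpha e_1)$ for $w\in W_1$, which proves the last assertion. ∎

We pass to the nonlinear scheme by the classical invariant cone argument, keeping track of $\alpha$.

**Lemma 11.** *There are $c_4>0$, independent of $\alpha$, and a unit vector $w_*\in W_1$ with the following property. Let $w^0=\delta_0w_*$ with $\delta_0>0$. If $\kappa\le c_4\alpha^2$ and $\|w^j\|\le c_4\alpha^2$ for all $j<n$, then*
$$
\|w^n\|\ge c\,\delta_0(1+c\alpha^2)^n,\qquad\|\nabla w^n\|\ge c\|w^n\| .
$$
*If $\kappa=0$, these bounds hold for all $n$.*

*Proof.* Divide $(1,1+c_3\alpha^2)$ into $\dim W+1$ equal open intervals. One of them, say $(r_0-\gamma,r_0+\gamma)$, contains no modulus of an eigenvalue of $L$. Here $\gamma=c\alpha^2$ and $r_0-\gamma\ge1$.

Take an upper triangular Schur form of $L$ in which the eigenvalues of modulus at least $r_0+\gamma$ come first. By (26), $L^*=L^{-1}+O(\alpha^2)$. Since $L^{-1}$ is upper triangular, the off-diagonal part of $L$ is $O(\alpha^2)$. Multiply the $j$-th basis vector by $t^j$, with $t>0$ small and independent of $\alpha$. This gives coordinates $(w_+,w_-)$ for the two groups of eigenvalues with two properties:

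- the norm $|w_+|+|w_-|$ is equivalent to $\|w\|$, uniformly in $\alpha$;
- in this norm, the off-diagonal part of $L$ has norm at most $\gamma/8$.

By (25) we can choose $c_4$ so that, in the same norm, $\mathcal N(w)$ is at most $\frac\gamma8(|w_+|+|w_-|)$ whenever $\kappa,\|w\|\le c_4\alpha^2$. If in addition $|w_-|\le|w_+|$, the image $w'$ of $w$ under (24) satisfies
$$
|w'_+|\ge(r_0+\gamma/2)|w_+|,\qquad|w'_-|\le(r_0-\gamma/2)|w_+| .
$$
So the cone $|w_-|\le|w_+|$ is preserved, and $|w_+|$ grows at least by the factor $1+\gamma$.

The subspace $w_-=0$ is the sum of the generalized eigenspaces of the first group. It contains the eigenvector of Lemma 10 and its complex conjugate, hence a real unit vector $w_*\in W_1$. This proves the first bound. If $\kappa=0$, then $\mathcal N$ vanishes along the orbit, and no smallness is needed.

A constant field $v$ satisfies $Lv=v$. Hence $2\gamma|v_+|\le\frac\gamma8(|v_+|+|v_-|)$, so that $|v_+|\le|v_-|/2$. For $w$ in the cone this implies
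$$
|w_+|\le|w_+-v_+|+\tfrac12|w_--v_-|+\tfrac12|w_+| .
$$
Thus $\|w\|\le c\|w-v\|$ for all constant $v$, and Poincaré's inequality gives the second bound. ∎

*Proof of Theorem 2.* We take $c_0=c_4\alpha_0^2$, so that $\kappa\le c_4\alpha^2$.

The Stokes projection on the unit mesh is continuous in $H^1$ and is the identity on $W_1$. The image of the smooth $2$-periodic shear flows is a subspace of $W$, hence closed. By density it contains $W_1$. Using a fixed linear right inverse, we find a smooth shear flow $(0,\phi_*(y_1))$ with Stokes projection $w_*$ and $\|\phi_*\|_{C^j}\le c(j)$.

Put $\delta_0=\exp(-h^{-\sigma/2})$, and let $\phi$ solve the heat equation
$$
\partial_t\phi=\nu\,\partial_1^2\phi,\qquad\phi(x_1,0)=\frac{h\,\delta_0}{\Delta t}\,\phi_*(x_1/h).
$$
Then $u=(U,\phi(x_1-Ut,t))$, $p=0$ solves (1). It satisfies (6), because $\delta_0$ decays faster than every power of $h$. The discrete solution has the form (23) with $w^0=\delta_0w_*$.

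We have
$$
\alpha^2/\Delta t\ge c\min\{\Delta t/h^2,\ 1/\Delta t\}\ge c\,h^{-\sigma}.
$$
By Lemma 11 there is a first $n$ with $\|w^n\|>c_4\alpha^2$. For small $h$ it satisfies
$$
n\Delta t\le c\,\Delta t\,\alpha^{-2}\log(1/\delta_0)\le c\,h^{\sigma/2}\le T .
$$
At this step, (23) and Lemma 11 give
$$
\|u_h^n-Ue_1\|_0\ge c\,\alpha^2h/\Delta t,\qquad|u_h^n|_1\ge c\,\alpha^2/\Delta t .
$$
Together with (6), this proves (7).

If $\nu=0$, Lemma 11 at $n=N_T$ gives $\|w^{N_T}\|\ge c\exp(cTh^{-\sigma}-h^{-\sigma/2})$. The last assertion follows from (23). ∎

## 6 An explicit example

For the $\mathrm P_2/\mathrm P_1$-element and $\nu=0$, the growing solutions can be written down by hand.

**Example 1.** Let $k=2$. Then $W_1$ is spanned by $\phi_1=t(1-t)$ and $\phi_2=1-2t$, extended with alternating signs, and $\zeta=6(1-5\phi_1)$. We have
$$
\phi_1(t-\alpha)=\phi_1-\alpha\phi_2-\alpha^2,\qquad\phi_2(t-\alpha)=\phi_2+2\alpha,\qquad1=5\phi_1+\zeta/6 .
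$$
The nonlinear scheme therefore acts on the coefficients of $\phi_1$ and $\phi_2$ by the matrix
$$
\begin{pmatrix}1-5\alpha^2&10\alpha\\-\alpha&1\end{pmatrix}.
$$
Its eigenvalues are complex conjugate, with modulus $\sqrt{1+5\alpha^2}$, in agreement with (28).

For the seven-point rule of degree five used in [22], this formula is valid for $\alpha\le(9-2\sqrt{15})/21\approx0.0597$. Take $U=1$ and $\Delta t=h/20$. The eigenmodes are then amplified over a unit time by $1.0125^{10/h}$. This is about $8\times10^6$ for $h=1/128$ and $6\times10^{13}$ for $h=1/256$. Any more accurate rule whose nodes stay in their elements gives exactly the same numbers.

*Remark 5.* For small Courant numbers the growth rate in Example 1 is about $5U^2\Delta t/(2h^2)$. It is of order one for $\Delta t=h^2$ and of order $h$ for $\Delta t=h^3$. This agrees qualitatively with the experiments of [22] at $\nu=10^{-4}$, where the first choice failed and the second did not. Those experiments use no-slip walls and are not covered by our theorems.

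## 7 Conclusions

For periodic flows and $h\le\Delta t\le h^\sigma$, the Lagrange–Galerkin scheme with a fixed quadrature rule converges uniformly in the viscosity when the diffusion length $\sqrt{\nu\Delta t}$ of one step exceeds a fixed multiple of $h$. In two dimensions, no rule with interior nodes can weaken this condition by more than a constant. Adding the missing viscosity restores first-order convergence at all Reynolds numbers, without exact integration.

Three questions remain open. For $\Delta t\ll h$ there is a gap between the sufficient condition $\nu\gtrsim h$ and the unstable range $\nu\lesssim\Delta t$. The divergence result does not cover three dimensions or rules with nodes on element boundaries. Finally, the threshold in domains with no-slip walls is not treated here.
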